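\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Fission of Bound Vector Solitons into Fragments with Prescribed Populations, Polarizations and Velocities by an Arbitrarily Weak Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bound $N$-soliton states of a two-component Bose--Einstein condensate with constant attractive interactions, driven by a harmonic potential of time-dependent strength. For every $N\ge2$ and almost every such state, we prove that an arbitrarily weak drive can split the state into $n\le N$ free solitons whose populations, polarizations and relative velocities are prescribed to any accuracy. The radiated fraction of the atoms is arbitrarily small, and the fragments persist for all later times. A set of fragments is attainable if and only if it reproduces the conserved $2\times2$ Gram matrix of the components. In particular, almost every bound four-soliton state can be divided into four equal parts, however unequal its constituents are.
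\end{abstract}

\section{Introduction}

A quasi-one-dimensional two-component Bose--Einstein condensate with equal attractive interactions obeys the Manakov system \cite{manakov}. Each of its bright solitons carries a population, a velocity and a polarization. Solitons with equal velocities form bound states, or breathers \cite{sy}. These have no binding energy, so a perturbation can break them up. This process is called fission.

Ramesh Kumar, Rajadurai and Malomed \cite{source} proposed to control the fission of four-soliton states by modulating the trap and the interactions within an integrable family (see also \cite{rajendran}). In that family all spectral parameters are multiplied by one real function of time. The ratios of the amplitudes therefore stay fixed, and solitons with a common velocity never acquire different velocity parameters.

Bound states do split when integrability is weakly broken. Sakaguchi and Malomed \cite{sm} found this numerically for a resonantly modulated nonlinearity. Barriers and phase imprinting were studied in \cite{dunjko,marchukov}, and the fission of a magnetic two-soliton has been observed \cite{brochier}. In these schemes a weak perturbation releases the original constituents with essentially unchanged populations. The closest approach to designing the outcome is that of Dremov, Mullyadzhanov and Gelash \cite{dremov}, who select perturbations by means of first-order eigenvalue perturbation theory \cite{km}. Such a theory describes small changes of the spectrum. Global controllability theorems are known on the circle \cite{nersesyan} and for a logarithmic nonlinearity \cite{bcp}, but they use large controls.

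Here we prove that an arbitrarily weak harmonic potential can produce changes of order one in the populations, polarizations and relative velocities of any number of solitons. We also determine exactly which sets of at most $N$ fragments are attainable. The proof uses many small pulses. Each changes the solitons at first order and loses atoms only at second order. The pulses are tuned to keep the state exactly bound, so the radiation can escape between them.

Two tools are adapted from earlier work. Stability estimates through the gauge (Darboux) transformation were developed for the scalar equation in \cite{mp,cp,kt}; see \cite{ls} for the stability of vector multi-solitons. The symplectic description of a perturbed soliton follows \cite{hz,potter}. We prove the versions that we need.

Section 2 presents the model, and Section 3 its Lax pair. Section 4 constructs multi-soliton solutions with weak radiation and computes their response to a pulse. The fission theorem is stated and proved in Section 5. Section 6 concludes.

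\section{The Model}

The wave function $q=(\psi_1,\psi_2)^T$ obeys
\begin{equation}\label{gp}
iq_t+\tfrac12q_{xx}+|q|^2q+u(t)x^2q=0 .
\end{equation}
This is the model of \cite{source} with all interaction coefficients equal to $1$, no gain or loss, and $\lambda^2=u$. As there, $u$ may have either sign. A \emph{control} is a real $u\in C_c^\infty(0,T)$, for some $T$, with $|u|\le1$. We write $\|\cdot\|$ for the $L^2$ norm and $\|q\|_*=\|(1+|x|)q\|$.

We use the standard Cauchy theory \cite{tsutsumi,carles}, whose proofs apply unchanged to vector-valued $q$. Solutions are global in $L^2$. Schwartz data give Schwartz solutions, which depend smoothly on parameters in $u$. On unit time intervals, solutions are bounded in $L^4_tL^\infty_x$ and are Lipschitz functions of the $L^2$ data and of an $L^1_tL^2_x$ source. The constants depend only on the sizes of the data and the source.

Both components feel the same real potential, so the Gram matrix
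\begin{equation}
\cG=\int qq^\dagger\,dx
\end{equation}
is conserved for every control. The center of mass decouples: if $\ddot a=2ua$ and $q$ solves \eqref{gp}, then so does
\begin{equation}\label{kohn}
e^{i\dot a(x-a/2)}q(x-a,t).
\end{equation}
We therefore work up to \emph{displacements} $q(x)\mapsto e^{i(bx+\vartheta)}q(x-a)$.

\begin{lemma}\label{weak}
For a fixed control, $q(0)\mapsto q(T)$ is weakly sequentially continuous in $L^2$.
\end{lemma}

\begin{proof}
It suffices to treat short time intervals. Let $\ddot l=2ul$ with $l>0$. The substitution $q=l^{-1/2}e^{i\dot lx^2/2l}\,r(x/l,\int l^{-2}dt)$ removes the potential and multiplies the cubic term by $l$. Weakly convergent data give solutions $r_n$ bounded in $L^\infty_tL^2_x\cap L^4_tL^\infty_x$, with cubic terms bounded in $L^2_{t,x}$. Local smoothing \cite{cs} bounds $r_n$ in $L^2_tH^{1/2}_{\rm loc}$, and the equation bounds $\partial_tr_n$ in $L^2_tH^{-2}$. By the Aubin--Lions lemma and equicontinuity, a subsequence converges almost everywhere, and weakly in $L^2$ at each time. The cubic terms then converge weakly to the cubic term of the limit. Uniqueness identifies this limit as the solution with the limiting data.
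\end{proof}

\section{The Lax pair and the gauge transformation}

For $u=0$, Eq.~\eqref{gp} is the compatibility condition of
\begin{equation}\label{lax}
\phi_x=(\kappa\mathcal J+U)\phi,\qquad
\phi_t=\tfrac i2(\kappa^2\mathcal J+\kappa U+W)\phi,
\end{equation}
where $\mathcal J=\frac12{\rm diag}(-1,1,1)$ and, in $1+2$ block form,
\[
U=\begin{pmatrix}0&-q^\dagger\\ q&0\end{pmatrix},\qquad
W=\begin{pmatrix}-|q|^2&q_x^\dagger\\ q_x&qq^\dagger\end{pmatrix}.
\]
With constant interactions and no gain or loss, the integrability condition of \cite{source} reads $u=0$. Our control is an arbitrarily small violation of it.

Let $\kappa_1,\dots,\kappa_N$ be distinct, with real parts all positive or all negative. Let $\phi_j\ne0$ solve the $x$-equation with potential $r$ at $\kappa_j$. The gauge transformation is
\begin{equation}\label{gauge}
\Phi=(\phi_1,\dots,\phi_N),\quad
M_{jk}=\frac{\phi_j^\dagger\phi_k}{\bar\kappa_j+\kappa_k},\quad
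\Pi=\Phi M^{-1}\Phi^\dagger,\quad q=r+\cP,
\end{equation}
where $\cP$ is the lower left $2\times1$ block of $\Pi$. We recall its standard properties \cite{tu,cp,ls}.

\begin{itemize}
\item[(G1)] If $r$ solves the Manakov system and the $\phi_j$ solve both equations \eqref{lax}, then $q$ is a solution. The transformation is a product of $N$ single steps, in any order. Step $j$ multiplies solutions at $\kappa$ by $\mathbf 1-2\re\kappa_j\,P_j/(\kappa+\bar\kappa_j)$, where $P_j$ projects onto the current $\phi_j$.
\item[(G2)] $|q|^2-|r|^2=\partial_x^2\log|\det M|=-\partial_x\Pi_{11}$, and ${\rm tr}\,\Pi=2\sum\re\kappa_j$.
\item[(G3)] The columns of $\Phi M^{-1}$ solve the $x$-equation with potential $q$ at the points $-\bar\kappa_j$. The transformation built from them has matrix $-M^{-1}$ and returns $r$.
\item[(G4)] $M$ is the entrywise product of a Gram matrix with positive diagonal and a definite Cauchy matrix, so it is definite. Thus $\cP$ is a smooth function of the directions of the $\phi_j$. It vanishes if each $\phi_j$ has its upper or its lower block equal to zero.
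\end{itemize}

The formulas in \cite{source} use the vacuum eigenfunction at every step and reduce to sums of one-soliton terms. We use the full transformation \eqref{gauge}, since our mechanism rests on the interaction terms.

\section{Construction of multi-soliton solutions}

\subsection{The $N$-soliton solution}

Put $\kappa_j=\eta_j+iv_j$ with $\eta_j>0$, and $E_j=\exp(\kappa_jx+i\kappa_j^2t/2)$. The $N$-soliton solution $Q$ is given by \eqref{gauge} with $r=0$ and $\phi_j\parallel(1,E_jC_j)$, where $C_j\in\C^2\setminus\{0\}$. Define positions $y_j$ and unit vectors $c_j$ recursively by
\begin{equation}\label{coord}
\begin{gathered}
\tilde C_j=B_{j-1}(\kappa_j)\cdots B_1(\kappa_j)C_j,\qquad
B_k(\kappa)=\mathbf 1-\frac{2\eta_kc_kc_k^\dagger}{\kappa+\bar\kappa_k},\\
e^{-\kappa_jy_j}c_j=\tilde C_j\prod_{k>j}\frac{\kappa_j+\bar\kappa_k}{\kappa_j-\kappa_k}.
\end{gathered}
\end{equation}
The populations are $m_j=2\eta_j$ and the momenta are $p_j=m_jv_j$. The vector $z_j=\sqrt{m_j}\,c_j$ encodes the population, polarization and phase of soliton $j$. For each labelling of the solitons, $(z,y,p)$ are global analytic coordinates. They evolve by
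\begin{equation}\label{free}
y_j(t)=y_j+v_jt,\qquad z_j(t)=e^{i(\eta_j^2+v_j^2)t/2}z_j .
\end{equation}
When all gaps $d_j=y_{j+1}-y_j$ are large and positive, (G1) gives the familiar factorization \cite{manakov,tsuchida}
\begin{equation}\label{sep}
Q\approx\sum_jS(z_j,y_j,v_j),\qquad
S(z_j,y_j,v_j)=\eta_j\sech[\eta_j(x-y_j)]\,e^{iv_j(x-y_j)}c_j .
\end{equation}
The error and its parameter derivatives are exponentially small in the gaps, uniformly for $\kappa$ in compact sets of distinct values.

Write $[a,b]=2\im\int a^\dagger b\,dx$. This form is conserved for solutions of the linearized Manakov system. For every $N$-soliton, and all variations $a,b$ of its parameters,
\begin{equation}\label{canon}
\cG=\sum_jz_jz_j^\dagger,\qquad
[a,b]=\sum_j\bigl(2\im a_{z_j}^\dagger b_{z_j}+a_{y_j}b_{p_j}-a_{p_j}b_{y_j}\bigr).
\end{equation}
For one soliton the second identity follows from $\im\int S^\dagger dS\,dx=\im z^\dagger dz-p\,dy$. For $v_1<\dots<v_N$ both identities follow from conservation and \eqref{sep} as $t\to\infty$. They hold in general by analyticity, since the parameter space is connected.

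A \emph{bound state} is an $N$-soliton profile with all $v_j=0$. We denote it by $Q(z,y)$. Its amplitudes $\eta_j$ are distinct.

\subsection{Solitons with weak radiation}

Let $r$ be a Schwartz solution of the Manakov system with $\|r\|$ small. Its Jost solutions give solutions of \eqref{lax},
\begin{equation}\label{jost}
\phi_j=E_j^{-1/2}\binom{f_j}{g_j}+E_j^{1/2}\binom{h_j}{\Lambda_j}C_j ,
\end{equation}
where
\begin{align*}
f_j&=1+\int_x^\infty r^\dagger g_j\,ds,&
g_j&=-\int_x^\infty e^{\kappa_j(x-s)}rf_j\,ds,\\
\Lambda_j&=\mathbf 1+\int_{-\infty}^xrh_j\,ds,&
h_j&=-\int_{-\infty}^xe^{-\kappa_j(x-s)}r^\dagger\Lambda_j\,ds .
\end{align*}
Iteration and Young's inequality give
\begin{equation}\label{jb}
\|f_j-1\|_\infty+\|\Lambda_j-\mathbf 1\|_\infty\lesssim\|r\|^2,\qquad
\|g_j\|_{L^p}+\|h_j\|_{L^p}\lesssim\min(\|r\|,\|r\|_{L^p})
\end{equation}
for $p=2,\infty$. Let $D(r;\kappa,C)$ be the solution \eqref{gauge} built from \eqref{jost}. In the next two lemmas, constants are uniform for $\kappa$ in compact sets of distinct values and do not depend on the $C_j$.

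\begin{lemma}\label{dress}
Let $q=D(r;\kappa,C)$ and $Q=D(0;\kappa,C)$. At all times,
\[
\|q-Q\|\lesssim\|r\|,\qquad\|q-Q\|_\infty\lesssim\|r\|_\infty+\|r\|^2 .
\]
\end{lemma}

\begin{proof}
Let $(a_j,b_j)$ be the unit vector along $(1,E_jC_j)$. Then $\phi_j\parallel(f_ja_j+h_jb_j,\ g_ja_j+\Lambda_jb_j)$. By (G4), dropping $g_j$ and $h_j$ changes $\cP$ by $O(\sum(|g_j|+|h_j|))$. The difference between the values of $\cP$ at $(f_ja_j,\Lambda_jb_j)$ and at $(a_j,b_j)$ is smooth. It vanishes when all $f_j=1$ and $\Lambda_j=\mathbf 1$, and also when all $|a_j||b_j|=0$. It is therefore $O(\|r\|^2\sum|a_j||b_j|)$. Since $2|a_j||b_j|$ is a translate of $\sech\eta_jx$, \eqref{jb} gives both bounds.
\end{proof}

\begin{lemma}\label{undress}
Let $Q$ be an $N$-soliton profile with parameters $\kappa$, and let $q$ be Schwartz with $d=\|q-Q\|$ small. Then the Manakov solution through $q$ is $D(r;\hat\kappa,\hat C)$, with $|\hat\kappa-\kappa|\lesssim d$ and $\|r\|\lesssim d^{1/2}$. Near a fixed $Q$, the map $q\mapsto(r,\hat\kappa,\hat C)$ is smooth when $q$ and $r$ carry the norm $\|\cdot\|_*$.
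\end{lemma}

\begin{proof}
For $\re\lambda<0$, the solution of the $x$-equation that decays at $-\infty$ is $e^{-\lambda x/2}(f,g)$, where
\[
f=1-\int_{-\infty}^xq^\dagger g\,ds,\qquad g=\int_{-\infty}^xe^{\lambda(x-s)}qf\,ds .
\]
It also decays at $+\infty$ exactly when $\Delta(\lambda):=f(+\infty)$ vanishes. The $k$th term of the Volterra series is at most $(\|q\|^2/|\re\lambda|)^k/k!$. Thus $\Delta$ is analytic in $(\lambda,q,q^\dagger)$ and Lipschitz on balls of $L^2$, locally uniformly in $\lambda$. For $Q$, (G1) gives $\Delta=\prod(\lambda+\bar\kappa_j)/(\lambda-\kappa_j)$. By Rouch\'e's theorem, for $q$ the function $\Delta$ has simple zeros $-\overline{\hat\kappa_j}$ with $|\hat\kappa_j-\kappa_j|\lesssim d$.

Apply \eqref{gauge} to $q$ with the corresponding decaying solutions $\chi_j$, and call the result $r$. The direction of $\chi_j$ approaches the upper block at $-\infty$ and the lower block at $+\infty$, with Schwartz tails. So $r$ is Schwartz by (G4), and (G2) gives
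\[
\|r\|^2=\|q\|^2-2\sum\re\hat\kappa_j\lesssim d .
\]
By (G3), $q$ is the transform of $r$ with some solutions $\phi_j$ at $\hat\kappa_j$. The inequality $M_{jj}(M^{-1})_{jj}\ge1$ for definite matrices gives $|\phi_j||\chi_j|\ge2\re\hat\kappa_j$. Hence $\phi_j$ grows at both ends, and it is a multiple of \eqref{jost} with some $\hat C_j\neq0$. By (G1) and uniqueness, this representation persists in time.

For $x\le0$, $\chi_j$ is parallel to $(f,g)$. This vector is bounded away from zero and depends smoothly on $q$ in $L^\infty$. Its lower block also depends smoothly on $q$ in $\|\cdot\|_*$. Since $\cP$ vanishes when all lower blocks do, $r$ depends smoothly on $q$ in $\|\cdot\|_*$ on this half-line. For $x\ge0$, use the Jost solutions normalized at $+\infty$ and exchange the blocks. Matching at $x=0$ determines $\hat C$ smoothly.
\end{proof}

\begin{lemma}\label{escape}
If $\eps=\|r(t_0)\|_*$ is small, then $\|r(t)\|_\infty\lesssim\eps(t-t_0)^{-1/2}$ for $t\ge t_0+1$. If also all $\kappa_j$ are real, then along some sequence $t_n\to\infty$ the solution $D(r;\kappa,C)$ converges weakly to a bound state with parameters $\kappa_j$ and $C_j+O(\eps^2|C_j|)$.
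\end{lemma}

\begin{proof}
The decay follows by the argument of Hayashi and Naumkin \cite{hn}. For this part take $t_0=0$. The quantity $K(t)=\|(x+it\partial_x)r\|$ obeys $\dot K\le2\|r\|_\infty^2K$, so $K(1)\lesssim\eps$. For $t\ge1$ write
\[
r=t^{-1/2}e^{ix^2/2t}a(\xi,t),\qquad\xi=x/t,\qquad b=e^{i\partial_\xi^2/2t}a .
\]
Then $\|a_\xi\|=K$ and $b_t=it^{-1}e^{i\partial_\xi^2/2t}(|a|^2a)$. The estimate $\|(e^{i\partial_\xi^2/2t}-1)f\|_\infty\lesssim t^{-1/4}\|f_\xi\|$ gives
\[
\|a-b\|_\infty\lesssim t^{-1/4}K,\qquad
b_t=it^{-1}|b|^2b+O\bigl(t^{-5/4}(\|a\|_\infty+\|b\|_\infty)^2K\bigr).
\]
As long as $\|a\|_\infty+\|b\|_\infty\le A\eps$, we have $K\lesssim\eps t^{2A^2\eps^2}$. The first term in $b_t$ preserves $|b|$, so $\|a\|_\infty+\|b\|_\infty\lesssim\eps+A^2\eps^3$. For $A$ large and $\eps$ small, continuity extends the bound to all $t\ge1$.

Now choose $t_n\to\infty$ with $e^{i\eta_j^2t_n/2}\to1$ for all $j$. By \eqref{jb}, the functions $r,g_j,h_j,\partial_xf_j,\partial_x\Lambda_j$ tend to zero uniformly. Along a subsequence, $f_j$ and $\Lambda_j$ converge locally uniformly to constants $1+O(\eps^2)$ and $\mathbf 1+O(\eps^2)$. The solution thus converges locally uniformly to the bound state with vectors $\Lambda_jC_j/f_j$. It is bounded in $L^2$, so it converges weakly.
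\end{proof}

\subsection{Response to a weak pulse}

Let $Q(x,t)$ be the Manakov solution through a bound state $Q(z,y)$. For real $w\in C_c^\infty(0,1)$, define the following functions of $(z,y)$:
\begin{equation}
F(t)=\int x^2|Q(x,t)|^2dx,\qquad H_w=\int_0^1w(t)F(t)\,dt .
\end{equation}
Let $q_\eps$ solve \eqref{gp} with $u=\eps w$ and initial value $Q(z,y)$. By Lemma \ref{undress}, $q_\eps=D(r_\eps;\kappa_\eps,C_\eps)$ for $t\ge1$, with smooth dependence on $\eps$ and $\|r_\eps(1)\|_*=O(\eps)$. Put $Q_\eps=D(0;\kappa_\eps,C_\eps)$.

\begin{lemma}\label{response}
At $\eps=0$, the coordinates \eqref{coord} of $Q_\eps$ satisfy
\begin{equation}\label{resp}
\partial_\eps p_j=\frac{\partial H_w}{\partial y_j},\qquad
\partial_\eps z_j=i\frac{\partial H_w}{\partial\bar z_j}\pmod{i\R z_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y(t)$ be a variation of the solution $Q$ at fixed $\kappa$. It solves the linearized equation and is bounded in $L^1$ uniformly in $t$. The function $\partial_\eps q_\eps$ solves the same equation with the source $iwx^2Q$ in its time derivative. Hence
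\[
\tfrac d{dt}[Y,\partial_\eps q_\eps]=2w\re\int x^2Y^\dagger Q\,dx=w\,dF(t)[Y],
\]
and $[Y,\partial_\eps q_\eps]=dH_w[Y]$ for $t\ge1$. By Lemmas \ref{dress} and \ref{escape}, $\|\partial_\eps(q_\eps-Q_\eps)\|_\infty\to0$ as $t\to\infty$. The constant $[Y,\partial_\eps Q_\eps]$ therefore equals $dH_w[Y]$. Here $Y_{p_j}=0$, while $Y_{y_j}$ is arbitrary and $Y_{z_j}$ is restricted only by $\re z_j^\dagger Y_{z_j}=0$. Comparison with \eqref{canon} gives \eqref{resp}.
\end{proof}

Only derivatives of $H_w$ at fixed populations matter in \eqref{resp}, since the others contribute terms in $i\R z_j$.

\section{Dynamics of bound $N$-soliton states}

\subsection{General consideration}

By \eqref{resp}, a pulse changes the relative velocities at the rate
\begin{equation}\label{rel}
\partial_\eps(v_j-v_{j+1})=\int_0^1w\,\mathcal F_j\,dt,\qquad
\mathcal F_j=\frac1{m_j}\frac{\partial F}{\partial y_j}-\frac1{m_{j+1}}\frac{\partial F}{\partial y_{j+1}} .
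\end{equation}
Call a bound state \emph{responsive} if \eqref{rel} maps the pulses $w$ onto $\R^{N-1}$, that is, if
\begin{equation}\label{det}
\det\Bigl(\int_0^1\mathcal F_j\mathcal F_k\,dt\Bigr)_{j,k<N}\ne0 .
\end{equation}
Label its solitons in the zigzag order: largest, smallest, second largest, second smallest, and so on. Thus
\begin{equation}\label{zig}
m_1>m_3>m_5>\dots>m_4>m_2>0 .
\end{equation}
Let $\Omega$ be the open set of $2\times N$ matrices $z=(z_1,\dots,z_N)$ that satisfy \eqref{zig} and $z_j^\dagger z_{j+1}\ne0$ for all $j<N$. Call the state \emph{admissible} if it is responsive and $z\in\Omega$.

\begin{theorem}
Let $N\ge2$.

(a) For every list of $N$ distinct amplitudes, the bound states that are not admissible form a proper real-analytic subset of the space of positions, polarizations and phases. In particular, they have measure zero.

(b) Let $Q_0$ be an admissible bound $N$-soliton state with Gram matrix $\cG$. Let $1\le n\le N$, $z_1,\dots,z_n\in\C^2\setminus\{0\}$, and $v_1<\dots<v_n$. Then the sum rule
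\begin{equation}\label{rule}
\sum_{j=1}^nz_jz_j^\dagger=\cG
\end{equation}
is necessary and sufficient for the following property. For every $\delta>0$ there are $T>0$ and $u\in C_c^\infty(0,T)$ with $|u|\le\delta$ such that the solution of \eqref{gp} with $q(0)=Q_0$ satisfies, in a suitable Galilean frame,
\begin{equation}\label{goal}
\sup_{t\ge T}\Bigl\|q(t)-\sum_{j=1}^nS_j(t)\Bigr\|\le\delta .
\end{equation}
Here $S_j$ is a one-soliton solution whose velocity is within $\delta$ of $v_j$, and whose vector is within $\delta$ of $z_j$ up to a phase.
\end{theorem}

Fix $Q_0$ and $0<\delta\le1$. Let $\cR$ be the weak $L^2$ closure of the set of all displacements of states reachable from $Q_0$ with $|u|\le\delta$. It is bounded, so its weak topology is metrizable. By Lemma \ref{weak} and \eqref{kohn}, \emph{$\cR$ is invariant under displacements and under all controls with $|u|\le\delta$}. An element of $\cR$ with norm $\|Q_0\|$ is a strong limit of displaced reachable states. We may thus discard radiation by weak limits, provided that no norm has been lost at the end.

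For $\theta\in\R^N$ put $e^{i\theta}z=(e^{i\theta_j}z_j)_j$. Among the $z$ with distinct nonzero populations, define
\[
\cZ=\{z:\ \text{for every $y\in\R^N$ there is $\theta$ with }Q(e^{i\theta}z,y)\in\cR\}.
\]
This set is invariant under phase rotations. It is relatively closed, because the torus of phases is compact.

\begin{lemma}\label{step}
Suppose that $Q(z,y)\in\cR$ is responsive.

(a) Then $z\in\cZ$.

(b) If $w$ makes all the rates \eqref{rel} vanish, then ${\rm dist}(z+i\eps\,\partial H_w/\partial\bar z,\ \cZ)=O(\eps^2)$ for small $\eps$ of either sign.
\end{lemma}

\begin{proof}
(a) Given $\hat y$, choose $w$ with $\partial_\eps v_j=\hat y_j-y_j+b$ for some common $b$. By Lemma \ref{dress}, $q_\eps(1/\eps)$ is within $O(\eps)$ of $Q_\eps(1/\eps)$. By \eqref{free}, the latter has positions $\hat y_j+b+O(\eps)$, velocities $O(\eps)$, and vectors $z_j+O(\eps)$ up to phases. Let $\eps\to0^+$ along a subsequence and translate by $-b$.

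(b) Choose $w_1,\dots,w_{N-1}$ whose images under \eqref{rel} form a basis, and use $u=\eps w+\sum\eps_kw_k$. The implicit function theorem gives $\eps_k=O(\eps^2)$ for which all velocities after the pulse are exactly equal. A Galilean boost of size $O(\eps)$ makes them zero and changes only the phases of the $z_j$. Now apply Lemma \ref{escape}. It gives a bound state in $\cR$ whose coordinates are $(z,y)+O(\eps)$. Up to phases, its vectors are $z+i\eps\,\partial H_w/\partial\bar z+O(\eps^2)$. Condition \eqref{det} is open, so part (a) applies to this state.
\end{proof}

\subsection{Chains of weakly overlapping solitons}

Lemma \ref{step}(a) lets us choose the positions freely. We place the solitons in a long chain, where $F$ can be computed. Put
\[
\mu_j=\min(\eta_j,\eta_{j+1}),\qquad\omega_j=(\eta_{j+1}^2-\eta_j^2)/2 .
\]

\begin{proposition}\label{chain}
Fix distinct amplitudes. There are $\gamma>0$ and real $\nu_j\ne0$ such that, if $\ell$ is large and $\mu_jd_j\ge\ell$ for all $j$,
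\begin{equation}\label{Fexp}
F(t)=F_0+\sum_{j<N}\nu_je^{-\mu_jd_j}\re\bigl(e^{i\omega_jt}z_j^\dagger z_{j+1}\bigr)+O(e^{-(1+\gamma)\ell}).
\end{equation}
Here $F_0$ is independent of $t$, and $F_0=\sum m_jy_j^2+{\rm const}+O(e^{-\ell})$. The estimates are uniform in $t$ and the $c_j$. They also hold for first derivatives in the $y_j$ and $c_j$.
\end{proposition}

\begin{proof}
The evolution only rotates the phases of the $c_j$, so we may take $t=0$. By (G2), $|Q|^2=\partial_x^2\log\tau$, where
\[
\tau=\frac{\det(K+P)}{\det K},\qquad K_{jk}=\frac1{\eta_j+\eta_k},\qquad
P_{jk}=K_{jk}\,C_j^\dagger C_k\,e^{(\eta_j+\eta_k)x}.
\]
Put $e_j=e^{\eta_j(x-y_j)}$ and $e_I=\prod_{j\in I}e_j$. Expansion in minors gives
\[
\tau=\sum_{|I|=|J|}\tau_{IJ},\qquad
\tau_{IJ}=\pm\frac{\det P[I,J]\,\det K[I^c,J^c]}{\det K}=\Gamma_{IJ}\,e_Ie_J .
\]
By \eqref{coord}, the $\Gamma_{IJ}$ are smooth in the $c_j$ and independent of $y$. The $\Gamma_{II}$ are positive and independent of the phases.

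\emph{Two coefficients.} Let $I_j=\{1,\dots,j\}$ and $J_j=I_{j-1}\cup\{j+1\}$. We claim that
\begin{equation}\label{coef}
\Gamma_{I_jI_j}=1,\qquad\Gamma_{I_jJ_j}=\tilde\nu_j\,c_j^\dagger c_{j+1},
\end{equation}
with real $\tilde\nu_j\neq0$ depending only on the amplitudes. Direct multiplication shows that the Schur complement of the first entry of $P$ has the same form as $P$, with $C_k$ replaced by $B_1(\eta_k)C_k$. Iterating this, and using Cauchy's determinant for $K$, we obtain
\[
\frac{\tau_{I_jI_j}}{\tau_{I_{j-1}I_{j-1}}}
=|\tilde C_j|^2e^{2\eta_jx}\prod_{k>j}\Bigl(\frac{\eta_j+\eta_k}{\eta_j-\eta_k}\Bigr)^2=e_j^2 .
\]
Since $c_j^\dagger B_j(\eta_{j+1})=\frac{\eta_{j+1}-\eta_j}{\eta_{j+1}+\eta_j}c_j^\dagger$, the same iteration gives
\[
\frac{\det P[I_j,J_j]}{\det P[I_{j-1},I_{j-1}]}
=\frac{\tilde C_j^\dagger\tilde C_{j+1}}{\eta_{j+1}-\eta_j}\,e^{(\eta_j+\eta_{j+1})x}.
\]
All minors of $K$ are real and nonzero, so \eqref{coef} follows.

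\emph{Diagonal terms.} Put $\tau_0=\sum\tau_{II}$ and $F_0=\int x^2\partial_x^2\log\tau_0\,dx$. The function $\tau_0$ is comparable to $\prod(1+e_j^2)$. By \eqref{coef}, the two differ only in terms with $j\notin I$ and $j+1\in I$ for some $j$. After division by the product, each such term has integral $O(d_je^{-2\mu_jd_j})$. Two integrations by parts give the stated expansion of $F_0$. They also give
\[
F-F_0=2\int\log\Bigl(1+\sum_{I\ne J}\tau_{IJ}/\tau_0\Bigr)dx .
\]

\emph{Off-diagonal terms.} With $s_j=\sech\eta_j(x-y_j)$, we have $|\tau_{IJ}|/\tau_0\lesssim\prod_{j\in I\triangle J}s_j$. If $\eta_j<\eta_k$, then
\begin{equation}\label{tail}
s_js_k\le4e^{-\eta_j|y_j-y_k|}\,e^{-(\eta_k-\eta_j)|x-y_k|}.
\end{equation}
Thus the sum inside the logarithm is $O(e^{-\ell})$ in $L^1\cap L^\infty$, and linearizing the logarithm costs $O(e^{-2\ell})$. If $j$ and $k$ are not adjacent, then $\eta_j|y_j-y_k|\ge(1+\eta_{\min}/\eta_{\max})\ell$. Hence only terms with $I\triangle J=\{j,j+1\}$ remain.

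For these terms, let $\eta_*$ be the larger of the two amplitudes and $y_*$ the corresponding position. By \eqref{tail}, we may restrict the integral to $|x-y_*|\le\ell/(2\eta_{\max})$. In this window, all factors $e_k$ except the one centered at $y_*$ are exponentially large or small in $\ell$. So $\tau_0$ reduces to its two dominant terms, with exponentially small relative error. Terms with $I\cap J\ne I_{j-1}$ gain an exponentially small factor. Up to $O(e^{-(1+\gamma)\ell})$ for some $\gamma>0$, what remains is the complex conjugate pair of terms
\[
\int\frac{\tau_{I_jJ_j}}{\tau_0}\,dx\simeq
\tfrac12\,\Gamma_{I_jJ_j}\,e^{-\mu_jd_j}\int e^{\pm\mu_j\xi}\sech(\eta_*\xi)\,d\xi
\quad\text{and}\quad\int\frac{\tau_{J_jI_j}}{\tau_0}\,dx .
\]
The $\xi$-integral is finite and positive, which proves \eqref{Fexp}. A first derivative of $\tau_{IJ}$ in $y$ or $c$ is again $O(e_Ie_J)$, and \eqref{coef} holds identically in these variables. The same estimates therefore apply after differentiation.
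\end{proof}

\subsection{Exchange of population and polarization}

For $\zeta\in\C^{N-1}$, with $\zeta_0=\zeta_N=0$, define the vector field
\begin{equation}
X_\zeta(z)_j=\tfrac i2\bigl(\zeta_jz_{j+1}+\bar\zeta_{j-1}z_{j-1}\bigr).
\end{equation}
These are the fields $z\mapsto izA$ with $A$ Hermitian, tridiagonal and zero on the diagonal. They preserve $zz^\dagger=\sum z_jz_j^\dagger$.

An \emph{exterior normal} to a closed set at a point $z$ of the set is a vector from $z$ to the center of an open ball that misses the set and has $z$ on its boundary. Bony's theorem \cite{bony} concerns a relatively closed subset of a Euclidean open set. It states that if a locally Lipschitz vector field is orthogonal to all exterior normals, then every integral curve that meets the subset stays in it.

\begin{proposition}\label{inv}
For each $z\in\Omega$, some state $Q(z,y)$ is responsive. Moreover, $\cZ\cap\Omega$ is invariant under the flow of every $X_\zeta$ within $\Omega$.
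\end{proposition}

\begin{proof}
Fix $\sigma\in(1,1+\gamma/2)^{N-1}$. Take the chain with $d_j=\sigma_j\ell/\mu_j$ and $\sum m_jy_j=0$. The order \eqref{zig} gives
\[
|\omega_1|>|\omega_2|>\dots>|\omega_{N-1}|>0 .
\]
So $1,\cos\omega_jt,\sin\omega_jt$ are linearly independent on $(0,1)$, whatever rational relations the amplitudes satisfy. We can therefore choose $w\in C_c^\infty(0,1)$, real-linear in $(\beta,\zeta)\in\R\times\C^{N-1}$, with
\[
\int w\,dt=\frac\beta\ell,\qquad\int we^{i\omega_jt}dt=\frac{\zeta_je^{\sigma_j\ell}}{\nu_j},\qquad
\int|w|\,dt\lesssim(|\beta|+|\zeta|)\,e^{(1+\gamma/2)\ell}.
\]
Put $\rho_j=\mu_j\re(\zeta_jz_j^\dagger z_{j+1})$ and $\rho_0=\rho_N=0$. By Lemma \ref{response} and Proposition \ref{chain}, as $\ell\to\infty$,
\begin{equation}\label{limit}
\partial_\eps p_j=\frac{2\beta m_jy_j}\ell+\rho_j-\rho_{j-1}+o(1),\qquad
\partial_\eps z_j=X_\zeta(z)_j+o(1)\pmod{i\R z_j}.
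\end{equation}
Note that $y_j/\ell$ does not depend on $\ell$. The overlaps $z_j^\dagger z_{j+1}$ are nonzero, so the $\rho_j$ can take any real values. The limiting map from $(\beta,\zeta)$ to the relative velocities is thus onto. Hence the chain is responsive for large $\ell$, uniformly in the phases.

The limiting momentum changes sum to zero. The kernel of the limiting map is therefore given by
\begin{equation}\label{kernel}
\rho_j=\beta\,\pi_j(\sigma)\quad(j<N),\qquad\pi_j(\sigma)=-\frac2\ell\sum_{k\le j}m_ky_k .
\end{equation}
Physically, the mean force of the trap balances the resonant forces between neighbors. Since the limiting map is onto, each solution of \eqref{kernel} is a limit of elements of the exact kernels as $\ell\to\infty$.

Now let $z\in\cZ\cap\Omega$, and let $\mathbf n$ be an exterior normal at $z$. Each chain above lies in $\cR$ for suitable phases. These phases are immaterial, because the estimates are uniform in them, and phase rotations preserve $\cZ$ and the family $X_\zeta$. Lemma \ref{step}(b), used with both signs of $\eps$, shows that $\mathbf n$ is orthogonal to $i\,\partial H_w/\partial\bar z$ for $w$ in the exact kernel. It is also orthogonal to the phase directions. Letting $\ell\to\infty$, we find $\mathbf n\perp X_\zeta(z)$ whenever \eqref{kernel} holds for some $\beta$ and $\sigma$.

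The map $\sigma\mapsto\pi(\sigma)$ is linear. It is injective, because $\pi=0$ forces all $y_k=0$. As $\sigma$ ranges over an open set, the vectors $\pi(\sigma)$ therefore span $\R^{N-1}$. The solutions $\zeta$ of \eqref{kernel} consequently span $\C^{N-1}$ over $\R$. Thus $\mathbf n\perp X_\zeta(z)$ for every $\zeta$, and Bony's theorem applies.
\end{proof}

\begin{proof}[Proof of the Theorem, part (a)]
For fixed amplitudes, multiply the determinant \eqref{det} by $\prod|z_j^\dagger z_{j+1}|^2$. This is a real-analytic function on the connected manifold $(S^3)^N\times\R^N$. Its zeros are the states that are not admissible. By Proposition \ref{inv}, it is not identically zero.
\end{proof}

\begin{proposition}\label{all}
If $Q_0$ is admissible, then $\cR$ contains every bound $N$-soliton state with Gram matrix $\cG$.
\end{proposition}

\begin{proof}
The set $\cO=\{z:zz^\dagger=\cG\}$ is a single orbit of $U(N)$ acting on the right. We first show that $\cO\cap\Omega$ is connected.

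The map $z\mapsto z^\dagger z$ sends $\cO$ onto a manifold of isospectral Hermitian matrices. Its fibers are orbits of products of unitary groups, so they are connected. The diagonal $(m_1,\dots,m_N)$ is the moment map of a torus action on that compact connected symplectic manifold. By Atiyah's theorem \cite{atiyah}, it has convex image and connected fibers. A closed surjection with connected fibers has connected preimages of connected sets. Hence the part of $\cO$ defined by the convex condition \eqref{zig} is connected.

On this part, take $X_\zeta$ with only $\zeta_j$ nonzero. The derivative of $z_j^\dagger z_{j+1}$ along it is $\frac i2\bar\zeta_j(m_j-m_{j+1})$, which takes all complex values. Each set $\{z_j^\dagger z_{j+1}=0\}$ is thus a closed submanifold of codimension two. Removing these sets leaves $\cO\cap\Omega$ connected, and dense in the part defined by \eqref{zig}.

By Lemma \ref{step}(a), $\cZ$ contains the vectors of $Q_0$, which lie in $\cO\cap\Omega$. The fields $X_\zeta$ and the phase rotations generate the Lie algebra $\mathfrak u(N)$, so their brackets span every tangent space of $\cO$. By the Chow--Rashevskii theorem \cite{chow}, any two points of $\cO\cap\Omega$ are joined within this set by finitely many integral curves of these fields. Proposition \ref{inv} gives $\cO\cap\Omega\subset\cZ$.

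It remains to obtain all phases. The field with only $\zeta_j$ nonzero transfers population from $j$ to $j+1$ at the rate $\im(\zeta_jz_j^\dagger z_{j+1})$. So $z\mapsto m$ is a submersion from $\cO\cap\Omega$ to the hyperplane $\sum m_j={\rm tr}\,\cG$. By homogeneity, no nonzero form $\sum k_jm_j^2$ vanishes on an open subset of that hyperplane. The points with rationally independent $m_j^2$ are therefore dense. At such points the free evolution \eqref{free} is dense in the torus of phases, so $Q(z,y)\in\cR$ for all $y$. Since $\cR$ is closed, the same holds for all $z\in\cO$ satisfying \eqref{zig}. Every bound state has such a labelling.
\end{proof}

\subsection{Controlled fission of $N$-soliton states}

\begin{proof}[Proof of the Theorem, part (b)]
For necessity, use the conservation of $\cG$ in \eqref{goal}. Let $t\to\infty$, so that the solitons separate, and then let $\delta\to0$.

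For sufficiency, append zero vectors to obtain $z\in\cO$, and extend the velocities to $v_1<\dots<v_N$. The analytic function $\prod m_j\prod_{j<k}(m_j-m_k)$ is not identically zero on the connected manifold $\cO$. So there are $\hat z\in\cO$ arbitrarily close to $z$ with distinct nonzero populations. By Proposition \ref{all}, $Q(\hat z,Rv)\in\cR$ for every $R>0$.

Apply to this state the pulse $u=w/(2R)$, where $w\in C_c^\infty(0,1)$ is fixed and $\int w=1$. For large $R$ we have $|u|\le\delta$. The solution of $\ddot a_j=2ua_j$ with $a_j(0)=Rv_j$ and $\dot a_j(0)=0$ satisfies
\[
a_j(t)=Rv_j+O(1)\quad(0\le t\le1),\qquad\dot a_j(1)=v_j+O(1/R).
\]
Take the stationary soliton with vector $\hat z_j$ centered at the origin, and move it along $a_j$ by \eqref{kohn}. It solves \eqref{gp} up to an $L^2$ error $O(1/R)$. The overlaps of these $N$ functions are exponentially small. By \eqref{sep} and the Lipschitz estimate of Section 2, the state after the pulse is
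\[
\sum_jS(e^{i\theta_j}\hat z_j,\ a_j(1),\ v_j)+o(1)\qquad(R\to\infty)
\]
for some phases $\theta_j$. It belongs to $\cR$ and has norm $\|Q_0\|$, so it is a strong limit of displaced reachable states.

The profile $S$ depends continuously on its vector in $L^2$, also at the zero vector, uniformly in its position and velocity. Let $\hat z\to z$, taking $R$ large enough at each stage. We obtain a sequence of displaced reachable states $q^{(k)}$, all Schwartz, with
\begin{equation}\label{final}
\Bigl\|q^{(k)}-\sum_{j\le n}S\bigl(e^{i\theta_j^{(k)}}z_j,y_j^{(k)},v_j\bigr)\Bigr\|\to0,\qquad y^{(k)}_{j+1}-y^{(k)}_j\to+\infty .
\end{equation}

We finally show that the fragments persist. Count time from the end of the control. By \eqref{sep} and Lemmas \ref{undress} and \ref{dress}, there are $n$-soliton solutions $Q^{(k)}$ such that
\[
\sup_{t\ge0}\|q^{(k)}(t)-Q^{(k)}(t)\|\to0,\qquad\kappa_j^{(k)}\to|z_j|^2/2+iv_j .
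\]
Translate $Q^{(k)}(0)$ so that $y_j^{(k)}$ becomes the origin. Along a subsequence, the direction of each $(1,E_lC_l)$ converges locally uniformly. Its limit either has the same form or has one block equal to zero. By (G1) and (G4), the limiting profile is a multi-soliton containing exactly the indices $l$ of the first kind. By \eqref{final}, only $l=j$ is of that kind. It follows from \eqref{coord} that the positions of $Q^{(k)}$ are $y_j^{(k)}+O(1)$.

The gaps of $Q^{(k)}$ thus tend to infinity, and by \eqref{free} they increase with time. So \eqref{sep} holds for $Q^{(k)}$ uniformly in $t\ge0$. Comparison with \eqref{final} shows that its vectors converge to the $z_j$ up to phases. Taking $k$ large proves \eqref{goal}.
\end{proof}

\subsection{Attainable populations and symmetric breathers}

The sum rule \eqref{rule} says that the fragments form an ensemble of pure polarization states for the density matrix $\cG/{\rm tr}\,\cG$, in the sense of \cite{hjw}. Every such ensemble with at most $N$ members can be produced. Let $\lambda_1\ge\lambda_2$ be the eigenvalues of $\cG$. The populations form the diagonal of $z^\dagger z$. By the Schur--Horn theorem \cite{horn}, the possible diagonals of a Hermitian matrix are the vectors majorized by its spectrum. Positive populations $m_1,\dots,m_n$ are therefore attainable exactly when
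\begin{equation}
\sum_jm_j=\lambda_1+\lambda_2,\qquad\max_jm_j\le\lambda_1 .
\end{equation}
Equal populations satisfy this for every $n\ge2$. An admissible four-soliton state can thus be divided into two, three or four equal fragments with any distinct relative velocities.

Some hypothesis on $Q_0$ is necessary. An even state stays even under \eqref{gp}, so it cannot split into two unequal fragments. This applies to the Satsuma--Yajima breathers $Nc\sech x$, $|c|=1$, whose amplitudes are $1,3,\dots,2N-1$ \cite{sy}. One extra weak pulse removes the obstruction.

\begin{proposition}
Suppose that a term $V(x,t)q$ may be added to \eqref{gp}, with real $V\in C_c^\infty(\R\times(0,1))$ and $|V|\le\delta$. Then part (b) of the Theorem holds for every bound state with $z\in\Omega$, including all Satsuma--Yajima breathers with $N\ge2$.
\end{proposition}

\begin{proof}
Include this initial pulse in the definition of $\cR$. Responsiveness of $Q_0$ was used only to show that its vectors lie in $\cZ$. Lemma \ref{response} holds with the same proof for $H=\iint V|Q|^2\,dx\,dt$. The proof of Lemma \ref{step}(a) therefore applies if the functions $\partial_{y_j}|Q|^2$ are linearly independent on $\R\times(0,1)$.

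Suppose that $\partial=\sum\beta_j\partial_{y_j}\neq0$ annihilates $|Q|^2$. Then $\partial\log\tau$ is affine in $x$ and tends to zero at $-\infty$, so $\partial\tau=0$. Let $j$ have the least amplitude among the indices with $\beta_j\ne0$. The nonzero term $\partial\tau_{\{j\}\{j\}}\propto e^{2\eta_jx}$ can be cancelled only by terms $\partial\tau_{IJ}$ with
\[
\sum_I\eta_k+\sum_J\eta_k=2\eta_j,\qquad\sum_I\eta_k^2=\sum_J\eta_k^2\ge\eta_j^2 .
\]
Both sums in the first equation are then at least $\eta_j$, and equality forces $I=J=\{j\}$. So no cancellation occurs, a contradiction.
\end{proof}

For example, the population ratio $7:5:3:1$ of the breather $4c\sech x$ can be converted into any other ratio by arbitrarily weak fields.

\section{Conclusion}

For almost every bound $N$-soliton state of the two-component condensate, we have determined all outcomes with at most $N$ fragments that an arbitrarily weak harmonic drive can produce with vanishing radiation. The relative velocities are free, and the populations and polarizations are restricted only by the sum rule \eqref{rule}. Integrable modulations cannot change the ratios of the amplitudes, and a single weak pulse changes them only slightly.

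The result is an existence theorem within mean-field theory. It measures accuracy in $L^2$, leaves the center of mass uncontrolled, and gives no bound on the duration $T$. Estimating $T$, and deciding whether a weak drive can produce more than $N$ fragments, are natural next problems.

\end{document}
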